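\documentclass[12pt]{article}
\usepackage[colorlinks=true,urlcolor=blue,linkcolor=red,citecolor=magenta]{hyperref}
\usepackage{amsmath,amssymb,amsthm,paralist}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}

\newcommand{\R}{\mathbb R}

\begin{document}

\title{Tangent ray foliations and the double of the exterior}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Godoy, Harrison and Salvai determined the unit vector fields $v$ on a complete, umbilic, not totally geodesic hypersurface $N$ of a space form for which the geodesic rays in the directions $v$ and $-v$ give two foliations of the exterior of $N$. We give a short proof of their theorem. The rays lift to a single family of curves in the double of the exterior, and their eigenvalue condition forces the number of curves through a point to be constant. On $N$ this number is evidently one. The argument treats all five types of $N$ together, and it needs neither Jacobi fields nor any information on the topological type of $N$.
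\end{abstract}

\section{Motivation}
\label{sec:motivation}

Let $v$ be the counterclockwise unit vector field on $S^1\subset\R^2$, and raise each point $p+tv(p)$ to height $t$. The tangent lines of the circle, which cross one another in the plane, become the pairwise disjoint lines of a ruling of the hyperboloid
\[
W=\{(y,t)\in\R^2\times\R \mid |y|^2=1+t^2\}.
\]
The upper and lower halves of $W$ are copies of the exterior of $S^1$, and the ruling cuts out on them the two foliations by tangent rays.

Such a pair of foliations is what one needs in order to define an outer billiard map. Tabachnikov \cite{Tab} showed that the characteristic rays of a closed quadratically convex hypersurface of $\R^{2k}$ provide one. Godoy, Harrison and Salvai \cite{GHS} considered arbitrary unit vector fields $v$ on umbilic hypersurfaces of space forms, and found that everything is decided by the real eigenvalues of $\nabla v$. As they point out, it is surprising that an infinitesimal condition suffices.

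\begin{question}
\label{ques:main}
Why should a pointwise condition on $\nabla v$ guarantee that each exterior point lies on exactly one forward ray and exactly one backward ray?
\end{question}

The proof in \cite{GHS} studies the map $f_t$ which sends each point to the position reached at time $t$ along its ray. Homogeneity shows that $f_t$ takes values in a parallel hypersurface, and Jacobi fields give its differential. Bijectivity is then established separately for circles, for higher-dimensional spheres (by simple connectivity) and for noncompact hypersurfaces (by Hadamard's global inverse theorem). A further transversality computation assembles the maps $f_t$ into a diffeomorphism onto the exterior. Later results of the same kind, by Godoy and Salvai \cite{GS} in the complex hyperbolic plane and by Allout, Boukholkhal, Messaci and Zeghib \cite[Theorem 4.1]{ABMZ} for geodesic motions of a sphere, also rest on Jacobi fields and simple connectivity.

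The hyperboloid suggests a more direct answer to Question \ref{ques:main}: count the lines through a point of the waist $t=0$, where there is obviously just one. In the plane this count tells us nothing about nearby points, because the map $(p,t)\mapsto p+tv(p)$ folds along $t=0$. On $W$ the fold disappears, and the count propagates. We will see that the same happens in general.

\section{Statement of results}
\label{sec:statement}

We work in the setting of \cite{GHS}. Let $M_\kappa$ be the simply connected space form of curvature $\kappa$ and dimension $n+1\geq2$, and let $N\subset M_\kappa$ be a complete umbilic hypersurface which is not totally geodesic. Thus $N$ is one of the following:
\begin{compactenum}[(1)]
\item for $\kappa=0$, a round sphere;
\item for $\kappa>0$, a geodesic sphere other than a great sphere;
\item for $\kappa<0$, a geodesic sphere, a horosphere, or an equidistant hypersurface of a totally geodesic one.
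\end{compactenum}
Write $\nabla$ for the Levi-Civita connection of $N$ and $H$ for its mean curvature vector field, which vanishes nowhere. For $\kappa\leq0$, the \textbf{exterior} $U$ is the component of $M_\kappa-N$ toward which $-H$ points, and we set $T=\infty$. For $\kappa>0$, it is the open zone bounded by $N$ and $-N$, and we set $T=\pi/\sqrt\kappa$. In every case $U$ is connected. The geodesic of $M_\kappa$ with initial velocity $w$ is denoted by $\gamma_w$.

\begin{definition}[\cite{GHS}]
A smooth unit vector field $v$ on $N$ \textbf{forward foliates} $U$ if $U$ has a smooth foliation whose leaves are the rays $\gamma_{v(p)}((0,T))$, $p\in N$. It \textbf{bifoliates} $U$ if both $v$ and $-v$ forward foliate $U$.
\end{definition}

Differentiating $\langle v,v\rangle=1$ shows that $(\nabla v)_p$ maps $T_pN$ into $v(p)^\perp\subset T_pN$. We call $A_p\colon v(p)^\perp\to v(p)^\perp$ its restriction. Our goal is the main theorem of \cite{GHS} (Theorem 3 in the arXiv version).

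\begin{theorem}[Godoy, Harrison, Salvai]
\label{thm:main}
For a smooth unit vector field $v$ on $N$, the following are equivalent.
\begin{compactenum}[(a)]
\item $v$ bifoliates $U$.
\item $\lambda^2+\kappa\leq0$ for every $p\in N$ and every real eigenvalue $\lambda$ of $A_p$.
\item For every $p\in N$, every real eigenvalue $\lambda$ of $(\nabla v)_p$ satisfies:
\begin{compactenum}[(i)]
\item $\lambda=0$, if $\kappa=0$;
\item $\lambda=0$ with algebraic multiplicity one, if $\kappa>0$;
\item $\lambda^2\leq-\kappa$, if $\kappa<0$.
\end{compactenum}
\end{compactenum}
\end{theorem}

\begin{remarks}
The contribution of this note is to count preimages on the double of the exterior, at a point of $N$. The other ingredients have the following sources.
\begin{compactenum}[1)]
\item The maps $f_t$, the relation between their critical points and the eigenvalues of $A_p$, and the use of properness come from \cite{GHS}. We reprove what we need.
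\item The map $p\mapsto p+tv(p)$ between concentric spheres is the basis of Milnor's proof of the hairy ball theorem \cite{Milnor78}. Lemma \ref{lem:count} below is the standard counting argument of \cite[\S1]{Milnor65}.
\item Recording the time as an extra coordinate is a familiar device, used for geodesic motions in \cite{ABMZ}. Tabachnikov's proof that the characteristic rays cover the exterior also exploits the fact that the ray map is the identity at $t=0$, while his proof that they are disjoint uses the symplectic form; see the account in \cite[Section 3]{ACT}.
\end{compactenum}
\end{remarks}

\section{Preliminaries on the double of the exterior}
\label{sec:prelim}

We use the usual linear models (see for instance \cite[Chapter 2]{CR}). Thus $M_0=\R^{n+1}$, and for $\kappa\neq0$ the space $M_\kappa$ is a component of the quadric $\langle y,y\rangle=1/\kappa$ in $\R^{n+2}$, with the Euclidean inner product if $\kappa>0$ and the Lorentzian one if $\kappa<0$. Let $s$ be the solution of $s''+\kappa s=0$ with $s(0)=0$, $s'(0)=1$, and let $c=s'$. For a unit vector $w\in T_pM_\kappa$,
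\begin{equation}
\label{eq:geodesic}
\gamma_w(t)=c(t)\,p+s(t)\,w.
\end{equation}

The first lemma provides the analogue of the hyperboloid. It does not involve the vector field.

\begin{lemma}
\label{lem:double}
There is a connected smooth hypersurface $W\subset M_\kappa\times(-T,T)$ with the following properties.
\begin{compactenum}[(i)]
\item The part of $W$ where $t=0$ is $N\times\{0\}$.
\item The projection $\Pi(y,t)=y$ maps each of the parts $W_+$ and $W_-$, where $t>0$ and $t<0$ respectively, diffeomorphically onto $U$.
\item If $w$ is a unit vector tangent to $N$ and $|t|<T$, then $(\gamma_w(t),t)\in W$.
\end{compactenum}
\end{lemma}

\begin{proof}
For $\kappa=0$, take $N$ to be the sphere $|y|=R$, and put $\ell(y)=|y|^2$ and $\varphi(t)=R^2+t^2$. For $\kappa\neq0$, put $\varphi=c$, and recall that $N$ is a regular level set $\{\ell=1\}$ of the restriction $\ell$ of a linear form to $M_\kappa$. The exterior is $\{-1<\ell<1\}$ if $\kappa>0$, and $\{\ell>1\}$ if $\kappa<0$.\footnote{Explicitly, for a sphere of radius $R<T/2$ we have $\ell=c(\rho)/c(R)$, where $\rho$ is the distance to the center. For a horosphere, $\ell=\exp(\sqrt{-\kappa}\,\rho)$, where $\rho$ is the signed distance to $N$, positive in $U$. For the hypersurface at signed distance $R>0$ from a totally geodesic one, $\ell=s(\rho)/s(R)$, where $\rho$ is the signed distance to the latter.} In all cases $\varphi$ is even, $\varphi'\neq0$ on $(0,T)$, $d\ell\neq0$ along $N$, and
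\[
N=\ell^{-1}(\varphi(0)),\qquad U=\ell^{-1}\big(\varphi((0,T))\big).
\]
We define
\[
W=\{(y,t)\in M_\kappa\times(-T,T)\mid \ell(y)=\varphi(t)\}.
\]
Then (i) holds, and $W$ is a smooth hypersurface because $d\ell-\varphi'(t)\,dt$ does not vanish on it. The sets $W_\pm$ are the graphs over $U$ of the smooth functions $\pm(\varphi|_{(0,T)})^{-1}\circ\ell$, which gives (ii). Property (iii) is the Pythagorean theorem if $\kappa=0$. Otherwise it follows from (\ref{eq:geodesic}), since $\ell$ is linear, $\ell(p)=1$ and $\ell(w)=0$. Finally, $W_+$ and $W_-$ are connected by (ii), and the curves in (iii) join each point of $N\times\{0\}$ to both of them. Hence $W$ is connected.
\end{proof}

Recall that a map is \textbf{proper} if preimages of compact sets are compact, and that a proper continuous map between manifolds is closed.

\begin{lemma}
\label{lem:count}
Let $G\colon X\to Y$ be a proper local homeomorphism between manifolds, possibly with boundary. If $Y$ is connected, then all its points have the same number of preimages.
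\end{lemma}

\begin{proof}
The fiber over $y\in Y$ is compact and discrete, so it consists of $k\geq0$ points. Choose disjoint open neighborhoods $O_1,\dots,O_k$ of these points, each mapped injectively onto an open set. The set $C=G(X-\bigcup O_i)$ is closed and misses $y$, and every point of the neighborhood $(Y-C)\cap\bigcap G(O_i)$ of $y$ has exactly $k$ preimages. So the number of preimages is locally constant.
\end{proof}

\section{Bifoliations and the proof of Theorem \ref{thm:main}}
\label{sec:proof}

Let $v$ be a smooth unit vector field on $N$. For $|t|<T$ we write
\[
f_t(p)=\gamma_{v(p)}(t)=c(t)\,p+s(t)\,v(p),
\]
and by Lemma \ref{lem:double}(iii) we have a smooth map between $(n+1)$-manifolds
\[
G\colon N\times(-T,T)\to W,\qquad G(p,t)=(f_t(p),t).
\]
We first restate condition (b) in terms of these maps.

\begin{lemma}
\label{lem:immersion}
Condition (b) holds if and only if $f_t$ is an immersion for all $|t|<T$.
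\end{lemma}

\begin{proof}
The map $f_0$ is the inclusion of $N$, so let $t\neq0$; then $s(t)\neq0$. By the Gauss formula for $N$ in the ambient vector space, for $x\in T_pN$,
\[
(df_t)_p(x)=c(t)\,x+s(t)\,\nabla_xv+s(t)\,\langle x,v(p)\rangle\,\big(H(p)-\kappa p\big).
\]
The first two terms lie in $T_pN$ and the vector $H(p)-\kappa p$ does not. Therefore
\begin{equation}
\label{eq:kernel}
(df_t)_p(x)=0\quad\Longleftrightarrow\quad x\perp v(p)\ \text{ and }\ A_px=-\frac{c(t)}{s(t)}\,x.
\end{equation}
The quotient $c(t)/s(t)$ equals $1/t$, $\sqrt\kappa\cot(\sqrt\kappa\,t)$ or $\sqrt{-\kappa}\coth(\sqrt{-\kappa}\,t)$, so its values for $0<|t|<T$ are exactly the real numbers $\lambda$ with $\lambda^2+\kappa>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
``(b) $\Rightarrow$ (a)'' Every $f_t$ is an immersion, so $G$ is an immersion, and hence a local diffeomorphism. It is also proper. Indeed, if $G(p,t)$ stays in a compact subset of $W$, then $t$ stays in a compact subset of $(-T,T)$, and $p$, being within distance $|t|$ of $f_t(p)$, stays in a bounded part of the closed set $N\subset M_\kappa$.

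For $q\in N$, the only preimage of $(q,0)$ under $G$ is $(q,0)$. By Lemma \ref{lem:count}, every point of $W$ has exactly one preimage, so $G$ is a diffeomorphism. Consequently $\Pi\circ G$ maps each of $N\times(0,T)$ and $N\times(-T,0)$ diffeomorphically onto $U$. It takes their foliations by the intervals $p=\mathrm{const}$ to the rays of $v$ and of $-v$, respectively.

\medskip

``(a) $\Rightarrow$ (b)'' Lift the foliation by the rays of $v$ from $U$ to $W_+$. Its leaves are the curves $t\mapsto G(p,t)$, $0<t<T$. Their velocities form a smooth vector field on $W_+$, namely the section of the tangent line field of the foliation on which $dt$ equals $1$. The local flow $\Phi$ of this vector field satisfies
\[
G(p,\varepsilon)=\Phi_{\varepsilon-t}\big(G(p,t)\big)\qquad\text{for } p\in N \text{ and } 0<\varepsilon<t<T.
\]
By the chain rule, $(df_t)_p(x)=0$ implies $(df_\varepsilon)_p(x)=0$ for all $\varepsilon\in(0,t)$, and letting $\varepsilon\to0$ gives $x=0$. So $f_t$ is an immersion for $0\leq t<T$. The same argument for $-v$ covers negative $t$, and Lemma \ref{lem:immersion} gives (b).

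\medskip

``(b) $\Leftrightarrow$ (c)'' Since $(\nabla v)_p$ takes values in the hyperplane $v(p)^\perp$, its characteristic polynomial is $\lambda\det(\lambda-A_p)$. For $\kappa\leq0$, the extra root $0$ satisfies $\lambda^2+\kappa\leq0$, and this inequality is the one in (i) or (iii). For $\kappa>0$, condition (b) says that $\det(\lambda-A_p)$ has no real root, which is (ii).
\end{proof}

\section{Further comments and questions}
\label{sec:further}

It is remarked in \cite{GHS} that their method also gives a criterion for a single family of rays to foliate $U$. Here it suffices to use one half of $W$.

\begin{proposition}
For $\kappa\leq0$, a smooth unit vector field $v$ on $N$ forward foliates $U$ if and only if every real eigenvalue of every $A_p$ is at least $-\sqrt{-\kappa}$. For $\kappa>0$, it forward foliates $U$ if and only if it bifoliates $U$.
\end{proposition}

\begin{proof}
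We claim that $v$ forward foliates $U$ exactly when $f_t$ is an immersion for $0\leq t<T$. Necessity was shown in the proof of ``(a) $\Rightarrow$ (b)''. Conversely, if these maps are immersions, then $G$, which preserves $t$, restricts to a proper local diffeomorphism from $N\times[0,T)$ to the connected manifold with boundary $W_+\cup(N\times\{0\})$. Counting preimages at $t=0$ shows as before that it is a diffeomorphism, and the claim follows. Now apply (\ref{eq:kernel}) and Theorem \ref{thm:main}, noting that the image of $(0,T)$ under $-c/s$ is $(-\infty,-\sqrt{-\kappa})$ for $\kappa\leq0$, and $\R$ for $\kappa>0$.
\end{proof}

We have seen that $v$ bifoliates $U$ precisely when $G$ is a diffeomorphism. Merely asking that each exterior point lie on one ray of each family amounts to asking that $G$ be bijective, and our proof of ``(a) $\Rightarrow$ (b)'' does not apply under that hypothesis.

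\begin{question}
For which smooth, or just continuous, unit vector fields on $N$ is $G$ a bijection?
\end{question}

\end{document}
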